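\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\KK}{\mathbb K}
\newcommand{\Inv}{\mathcal I}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Fat}{\mathcal F}
\newcommand{\St}{\mathfrak R}
\newcommand{\Rz}{\mathfrak R_0}
\newcommand{\Rexp}{\mathfrak R_{\exp}}
\newcommand{\Mod}{\mathfrak M}
\DeclareMathOperator{\intr}{int}

\title{Tame Invariants for Discrete-Time Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

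\begin{document}
\maketitle

\begin{abstract}
An inductive invariant certifies that a linear loop never reaches its halting set. Almagor, Chistikov, Ouaknine, and Worrell showed how to decide whether an o-minimal invariant exists. We replace o-minimality by a condition that every decidable expansion of the real field satisfies: the invariant must not make the integers definable. We call such invariants \emph{tame}. For semi-algebraic initial and halting sets, we prove that a tame invariant that is both $F_\sigma$ and $G_\delta$ can always be exchanged for a semi-algebraic one, and that its existence is decidable. Without the topological hypothesis, tame invariants prove strictly more. We characterise when one exists, and show that this question is Turing-equivalent to the Skolem Problem. Combined with the height bound behind a recently announced solution of that problem, our results decide whether a linear loop has an invariant in any decidable expansion of the real field.
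\end{abstract}

\section{Introduction}

The standard way to prove that a program avoids a set of states is to exhibit an inductive invariant. What the method can prove depends on the language in which invariants are written. This paper determines its limits, over all tractable first-order languages containing real arithmetic, for loops
\[
 x\leftarrow\text{any element of }S;\quad
 \texttt{while}\ x\notin F\ \texttt{do}\ x\leftarrow Ax ,
\]
where $A$ is a $d\times d$ matrix and $S,F\subseteq\RR^d$. When $S$ is a point, asking whether $F$ is reached gives the Skolem Problem if $F$ is a hyperplane and the Positivity Problem if $F$ is a half-space; see the survey~\cite{KKOW}.

An \emph{invariant} for the instance $(A,S,F)$ is a set $\Inv\subseteq\RR^d$ such that
\begin{enumerate}
\item $S\subseteq\Inv$;
\item $A\Inv\subseteq\Inv$; and
\item $\Inv\cap F=\emptyset$.
\end{enumerate}
Almagor, Chistikov, Ouaknine, and Worrell~\cite{ACOW} considered invariants definable in o-minimal expansions of the real exponential field $\Rexp$. For a rational matrix, a rational initial point, and a semi-algebraic $F$, they proved that the existence of such an invariant is decidable, and that it can be taken to be semi-algebraic. For $\Rexp$-definable $F$ they obtained decidability under Schanuel's conjecture.

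O-minimality excludes many sets that look well suited to linear loops, such as the powers of two, logarithmic spirals, and dense subgroups of the circle. Yet the real field with a predicate for the powers of two has a decidable theory~\cite{vdD85}. What a useful language must exclude is the set $\ZZ$, which brings with it all of second-order arithmetic. We therefore call $\Inv$ \emph{tame} if $\ZZ$ is not definable in $\langle\RR,+,\cdot,\Inv\rangle$. All three kinds of set just mentioned provide tame examples~\cite{vdD85,Mil05,BZ}, as do certain Cantor sets~\cite{FKMS}.

\paragraph{Main contributions.}
Call a set \emph{resolvable} if it is both $F_\sigma$ and $G_\delta$. Boolean combinations of open sets are resolvable, and hence so are all o-minimal sets. For semi-algebraic $S$ and $F$ we prove the following.
\begin{itemize}
\item If there is a resolvable tame invariant, then there is a semi-algebraic one. Existence is decidable and the invariant is computable. The same collapse holds over every o-minimal structure in which $S$ and $F$ are definable (Theorems~\ref{thm:collapse} and~\ref{thm:decide}).
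\item An arbitrary tame invariant exists if and only if $F$ is never reached and a decidable geometric condition holds. The existence problem is Turing-equivalent to the Skolem Problem (Theorems~\ref{thm:arbitrary} and~\ref{thm:skolem}).
\end{itemize}
These results are unconditional. Solutions of the Skolem Problem have very recently been announced; see~\cite{Bac,Kra} and the concurrent work described there. Granting two theorems of the preprint~\cite{Bac}, we conclude that the existence of a tame invariant is decidable, and that one can then be found whose first-order theory is decidable (Theorem~\ref{thm:final}). We use that preprint only in Section~\ref{sec:last}.

One loop illustrates all three possible outcomes. Let $\zeta=(3+4i)/5$, and consider the orbit
\begin{equation}\label{eq:example}
 (x,y,z)=(\operatorname{Re}\zeta^n,\operatorname{Im}\zeta^n,5^{-n}),\qquad n\in\NN .
\end{equation}
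Since $\zeta$ is not a root of unity, $1+x$ is a positive integer multiple of $z$. So the orbit avoids each of
\[
 F_1=\{1+x<0\},\qquad F_2=\{1+x=z/2\},\qquad F_3=\{1+x<z\}.
\]
For $F_1$, a cylinder is an invariant. For $F_2$ there is a tame invariant, but no o-minimal one. For $F_3$, every invariant defines the integers (Example~\ref{ex:three}).

The proof in~\cite{ACOW} shows that every o-minimal invariant contains a `trajectory cone', obtained by letting the rotating part of $A$ vary independently of time. This fails for tame invariants, as spirals show. We study instead the semigroup of matrices preserving $\Inv$. If $\Inv$ is resolvable and tame, this semigroup contains a continuous family realising an open set of rotations. Brouwer's theorem then forces it to hit every o-minimal target that persists in the cone. To construct non-resolvable invariants, we enlarge the group of powers of $A$ to a subgroup that is generic subject to avoiding a given hypersurface, and we axiomatise the resulting structure.

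The closest earlier work is~\cite{ACOW}, which extended the case of point targets~\cite{FOOPW}. We borrow its trajectory cones and, in simplified form, its fat cones. Karimov~\cite{Kar} revisits that theorem by decomposing $A$ into a scaling and a rotation, and discusses $\Rexp$-definable invariants separating an initial set from a target. Our novelty lies in removing o-minimality, rather than in allowing initial sets. Hieronymi, Walsberg, and Xu~\cite{HWX} determine when a discrete matrix group is itself tame, whereas we need to understand tame supersets. Our main external tool is a theorem of Hieronymi and Miller~\cite{HM}. The back-and-forth argument of Section~\ref{sec:generic} is modelled on the study of multiplicative groups with the Mann property~\cite{DG,BZ,Cau} and of generic expansions~\cite{CP}.

\section{Preliminaries and Main Definitions}\label{sec:prelim}

A \emph{structure} is an expansion of the ordered real field $\Rz$, and \emph{definable} allows real parameters. We identify $\CC$ with $\RR^2$. The matrix $A$ is real. In algorithmic statements $A$ is rational, and $S$ and $F$ are given by formulas without parameters. An instance is \emph{safe} if $A^nS\cap F=\emptyset$ for all $n\in\NN$.

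\begin{definition}
A structure is \emph{tame} if it does not define $\ZZ$. A set $\Inv$ is \emph{tame over $\St$} if $(\St,\Inv)$ is tame, and \emph{tame} if it is tame over $\Rz$.
\end{definition}

If a formula $\varphi(x,b)$ defines $\ZZ$ for some $b$, then $\ZZ$ is definable without parameters: quantify over those $b$ for which it defines an additive group with least positive element $1$. Hence every structure with a decidable theory is tame.

We write $\dim$ for topological (small inductive) dimension. It is monotone, and the dimension of a countable union of closed sets is the largest of their dimensions. A subset of an $h$-dimensional manifold has dimension $h$ exactly when it has non-empty interior~\cite{Eng}.

\begin{theorem}[{\cite[Theorem A]{HM}}]\label{thm:HM}
In a tame structure, let $Y$ be the image of a closed definable set under a continuous definable map. Then $\dim Y$ equals the Assouad dimension of $Y$.
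\end{theorem}

Assouad dimension is unchanged by taking closures, and for bounded sets both box dimensions lie between it and $\dim$. We use only the following two consequences, for non-empty $Y$ as in the theorem.
\begin{itemize}
\item[(D1)] $\dim Y=\dim\overline Y$.
\item[(D2)] If $Y$ is compact, the largest number $n_\delta(Y)$ of points of $Y$ at pairwise distance greater than $\delta$ is $\delta^{-\dim Y+o(1)}$ as $\delta\to0$.
\end{itemize}

O-minimal structures have cell decomposition and definable choice~\cite{vdD98}. An o-minimal structure either defines $\exp$ or is polynomially bounded~\cite{Mil94}. In the latter case let $\KK$ be its field of exponents, consisting of those $\alpha$ for which $x\mapsto x^\alpha$ is definable on $\RR_{>0}$. For $\Rz$ we have $\KK=\QQ$.

\begin{theorem}[Valuation inequality {\cite[\S5]{vdD97}}]\label{thm:val}
Let $z_1,\dots,z_n$ lie in an elementary extension of a polynomially bounded o-minimal structure. The archimedean classes of the positive elements definable from $\RR\cup\{z_1,\dots,z_n\}$ form a $\KK$-vector space of dimension at most $n$.
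\end{theorem}

We need three results from number theory.
\begin{itemize}
\item \emph{Unit equations}~\cite{ESS}. For $q_1,\dots,q_s\in\CC^*$ and a finitely generated group $\Omega\le\CC^*$, the equation $\sum q_ix_i=1$ has finitely many solutions in $\Omega^s$ with no vanishing subsum.
\item \emph{Skolem--Mahler--Lech}~\cite{Lech}. A non-empty sum $\sum_jP_j(n)\beta_j^n$, with non-zero polynomials $P_j$ and $\beta_j\in\CC^*$, has finitely many zeros $n\in\ZZ$ if no $\beta_i/\beta_j$ with $i\ne j$ is a root of unity.
\item The group of multiplicative relations among given algebraic numbers is computable~\cite{Mas}.
\end{itemize}
The \emph{Skolem Problem} asks whether a given rational linear recurrence sequence has a zero.

\section{From the Loop to a Group and Its Cones}\label{sec:group}

Fix an o-minimal structure $\St$ in which $S$ and $F$ are definable. We move the problem into a commutative group that parametrises the powers of $A$.

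Let $\mu_j$ range over the distinct non-zero eigenvalues of $A$, and let $E_j$ be the corresponding spectral projections. Choose $N\ge d$ such that the numbers $(\mu_j/|\mu_j|)^N$ generate a torsion-free group, and let $\xi=(\xi_1,\dots,\xi_m)$ be a basis of that group. Write $\TT=\{p\in\CC^m: |p_i|=1\text{ for all }i\}$. By Kronecker's theorem, every tail of $(\xi^n)_{n\in\NN}$ is dense in $\TT$.

If $\St$ is polynomially bounded, choose $\rho_1,\dots,\rho_k>1$ whose logarithms form a basis of the $\KK$-span of the $\log|\mu_j|$. For $\St=\Rz$ we take a basis of the group generated by the $|\mu_j|^N$. If $\St$ defines $\exp$, put $k=0$. Now set
\[
 V=\RR\times\RR_{>0}^k,\qquad G=V\times\TT,\qquad
 \gamma(t)=(t,\rho_1^t,\dots,\rho_k^t),\qquad a=(\gamma(1),\xi).
\]
We write these groups multiplicatively, although their first coordinate is additive. Identifying $y>0$ with $(y,1/y)$ makes $G$ a closed semi-algebraic submanifold of a Euclidean space.

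\begin{lemma}\label{lem:Phi}
There is a real-analytic $\St$-definable map $\Phi\colon G\to\RR^{d\times d}$ with $\Phi(gh)=\Phi(g)\Phi(h)$ and $\Phi(a)=A^N$. If $A$ is rational and $\St$ is $\Rz$ or $\Rexp$, then $N$, $a$, and a definition of $\Phi$ are computable.
\end{lemma}

\begin{proof}
Write $(\mu_j/|\mu_j|)^N=\xi^{\beta_j}$ with $\beta_j\in\ZZ^m$. In the polynomially bounded case, write $|\mu_j|^N=\rho^{\alpha_j}$ with $\alpha_j\in\KK^k$, and put
\[
 \Phi(t,y,p)=\sum_j y^{\alpha_j}p^{\beta_j}\sum_{i<d}\binom{Nt}{i}(\mu_j^{-1}A-\mathrm{Id})^iE_j .
\]
In the exponential case, replace $y^{\alpha_j}$ by $|\mu_j|^{Nt}$. Conjugate eigenvalues contribute conjugate terms, so $\Phi$ is real. Vandermonde's identity gives multiplicativity. We have $\Phi(a)=\sum_jA^NE_j=A^N$ because $N\ge d$. Computability follows from~\cite{Mas}.
\end{proof}

\begin{definition}
The \emph{bad set} of the instance is the $\St$-definable set
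\[
 B=\{g\in G: A^j\Phi(g)S\cap F\ne\emptyset\text{ for some }0\le j<N\}.
\]
Its interior in $G$ is written $\intr B$. The \emph{trajectory cones} are the sets $\Cone_{t_0}=\{\gamma(t):t\ge t_0\}\times\TT$. A subset of $G$ is \emph{transient} if it misses some trajectory cone, and \emph{persistent} otherwise.
\end{definition}

The next two lemmas pass between invariants and subsets of $G$.

\begin{lemma}\label{lem:down}
Suppose that the instance is safe. If $J\subseteq G\setminus B$ satisfies $aJ\subseteq J$ and contains $a^{n_0}$, where $n_0\ge1$, then
\[
 \bigcup_{0\le n<Nn_0}A^nS\ \cup\bigcup_{0\le j<N}A^j\Phi(J)S
\]
is an invariant.
\end{lemma}

\begin{proof}
The set contains $S$ and misses $F$. It is stable under $A$ since $A^{Nn_0}=\Phi(a^{n_0})$ and $A^N\Phi(J)=\Phi(aJ)$.
\end{proof}

\begin{lemma}\label{lem:up}
Let $\Inv$ be an invariant. Then $M=\{g\in G:\Phi(g)\Inv\subseteq\Inv\}$ is a semigroup, definable in $(\St,\Inv)$, that contains $a$ and misses $B$. If $\Inv$ is resolvable, then $M$ is $G_\delta$.
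\end{lemma}

\begin{proof}
For $g\in M$ we have $A^j\Phi(g)S\subseteq\Inv$ for all $j$, so $g\notin B$. The rest of the first assertion follows from Lemma~\ref{lem:Phi}. If $\Inv$ is resolvable, the set $\{(g,x):x\in\Inv,\ \Phi(g)x\notin\Inv\}$ is $F_\sigma$, and hence $\sigma$-compact. So is its projection $G\setminus M$.
\end{proof}

\section{Constructing Invariants from Fat Cones}\label{sec:fat}

This section adapts the construction of~\cite{ACOW} to an arbitrary o-minimal structure.

\begin{theorem}\label{thm:construct}
If the instance is safe and $B$ is transient, then there is an $\St$-definable invariant.
\end{theorem}

The curve $\gamma$ need not be definable, so we thicken it. For $k=0$, a \emph{fat cone} is an interval $(t_0,\infty)$ with $t_0$ a positive integer. For $k\ge1$, it is a set
\[
 \Fat=\{(t,y)\in V: t>t_0,\ \ y_1>t^q,\ \ y_1^{l_i}<y_i<y_1^{u_i}\text{ for }2\le i\le k\}.
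\]
Here $t_0$ and $q$ are positive integers with $(1+1/t_0)^q\le\rho_1$, and $l_i,u_i$ are rationals with $\rho_1^{l_i}<\rho_i<\rho_1^{u_i}$. Fat cones are semi-algebraic. The intersection of two of them contains a third, with $t_0$ as large as we wish.

\begin{lemma}\label{lem:fat}
Fat cones have the following properties.
\begin{enumerate}
\item[(a)] $\gamma(1)\Fat\subseteq\Fat$.
\item[(b)] If $X\subseteq V$ is compact, then $\gamma(t)X\subseteq\Fat$ for all large $t$.
\item[(c)] Every $\St$-definable subset of $V$ contains a fat cone or misses one.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow directly from the constraints on $t_0,q,l_i,u_i$. For $k=0$, part (c) is o-minimality.

Let $k\ge1$. By compactness it suffices to show that any two points $z=(z_0,\dots,z_k)$ and $z'$ of an elementary extension that lie in every fat cone have the same type over $\RR$. For non-zero $\alpha\in\KK^{k+1}$, the pair $(\sum_{i\ge1}\alpha_i\log\rho_i,\ \alpha_0)$ is non-zero. The inequalities defining fat cones show that $z^\alpha$ is infinite if this pair is lexicographically positive, and infinitesimal otherwise. The same holds for $z'$. In particular the archimedean classes of the $z_i$ are independent over $\KK$.

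Suppose that $(z_0,\dots,z_{i-1})$ and $(z'_0,\dots,z'_{i-1})$ have the same type. By Theorem~\ref{thm:val}, each positive element definable over $\RR$ from the first tuple lies between two positive real multiples of a monomial in that tuple. Its position relative to $z_i$ is therefore determined by the previous paragraph, and likewise for $z'$. So $z_i$ and $z'_i$ realise corresponding cuts. By o-minimality the types agree up to index $i$, and induction finishes the proof.
\end{proof}

Applying (b) and (c) to projections gives the following dichotomy.

\begin{corollary}\label{cor:dich}
Let $X\subseteq G$ be $\St$-definable. If $X$ is transient, its projection to $V$ misses a fat cone. If $X$ is persistent, that projection contains a fat cone.\qed
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Choose a fat cone $\Fat$ such that $J=\Fat\times\TT$ misses $B$. By Lemma~\ref{lem:fat}(a,b), $J$ satisfies the hypotheses of Lemma~\ref{lem:down}.
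\end{proof}

\section{Tame Semigroups Must Meet Persistent Sets}\label{sec:meet}

\begin{theorem}\label{thm:meet}
Let $M\subseteq G$ be a $G_\delta$ semigroup that contains $a$ and is definable in a tame structure. Then $M$ meets every persistent $\St$-definable subset of $G$.
\end{theorem}

We prepare the proof with three lemmas, in which `definable' refers to the tame structure.

\begin{lemma}\label{lem:closedgroup}
A subgroup $H\le G$ that is a continuous definable image of a closed definable set is closed.
\end{lemma}

\begin{proof}
The closure $\overline H$ is a Lie group, and $\dim H=\dim\overline H$ by (D1). So $H$ has non-empty interior in $\overline H$. It is thus an open subgroup of $\overline H$, and open subgroups are closed.
\end{proof}

\begin{lemma}\label{lem:interior}
There is a closed definable subgroup $H\supseteq M$ in which $M$ has non-empty interior.
\end{lemma}

\begin{proof}
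The closure $L=\overline M$ is a definable semigroup. Since $G$ is commutative, $H=LL^{-1}$ is a group containing $L$. It is closed by Lemma~\ref{lem:closedgroup}.

We first show that $\dim H=\dim L$, using a metric form of Ruzsa's triangle inequality (see~\cite[Chapter 2]{TV}). Let $X$ be the intersection of $L$ with a closed ball so large that $\dim X=\dim L$ and $\dim XX^{-1}=\dim H$. Give $G$ an invariant Riemannian metric. On compact sets this is bi-Lipschitz equivalent to the Euclidean metric, so (D2) still applies.

Take points $x_i^{}y_i^{-1}$, with $x_i,y_i\in X$, at pairwise distance greater than $2\delta$. Take points $z_j\in X$ at pairwise distance greater than $\delta$. Consider the pairs $(x_iz_j,y_iz_j)\in XX\times XX$. If two of them are within $\delta$ in both coordinates, then taking quotients shows that they have the same index $i$, and hence also the same $j$. As $XX$ is covered by $n_{\delta/2}(XX)$ sets of diameter at most $\delta$, we get
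\[
 n_{2\delta}(XX^{-1})\,n_\delta(X)\le n_{\delta/2}(XX)^2 .
\]
Since $XX\subseteq L$, (D2) yields $\dim H+\dim L\le2\dim L$. So $\dim H=\dim L$, and the interior $U$ of $L$ in $H$ is non-empty.

We finish with the argument of Pettis~\cite{Pet}. Let $g\in UU$. Then $U\cap gU^{-1}$ is a non-empty open subset of $H$, and both $M$ and $gM^{-1}$ meet it in dense $G_\delta$ sets. By Baire's theorem they intersect, so $g\in MM\subseteq M$. Thus $M$ contains the open set $UU$.
\end{proof}

Give $\TT$ the maximum of the arc-length metrics on its factors.

\begin{lemma}\label{lem:section}
There are a closed ball $Q\subseteq\TT$, of radius $2\varepsilon\in(0,\pi)$, and a continuous map $\sigma\colon Q\to V$ such that $(\sigma(p),p)\in M$ for all $p\in Q$.
\end{lemma}

\begin{proof}
Let $H$ be as in Lemma~\ref{lem:interior}. Its projection to $\TT$ contains $\xi$ and is closed by Lemma~\ref{lem:closedgroup}, so it is all of $\TT$. A surjective homomorphism of second-countable Lie groups is a submersion. Take a local section through an interior point of $M$.
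\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meet}]
Let $X$ be persistent and $\St$-definable, with projection $X'\subseteq V$. Choose an $\St$-definable $\kappa\colon X'\to\TT$ with $(v,\kappa(v))\in X$ for all $v\in X'$. Let $Q,\varepsilon,\sigma$ be as in Lemma~\ref{lem:section}. Partition $X'$ into finitely many cells, on each of which $\kappa$ is continuous and takes values in a ball of radius $\varepsilon$. By Corollary~\ref{cor:dich} and Lemma~\ref{lem:fat}(c), one of the cells contains a fat cone $\Fat$.

By Lemma~\ref{lem:fat}(b) and Kronecker's theorem, there is $n\ge1$ with
\[
 \gamma(n)\sigma(Q)\subseteq\Fat\qquad\text{and}\qquad\xi^{-n}\kappa(\Fat)\subseteq Q .
\]
Then $p\mapsto\xi^{-n}\kappa(\gamma(n)\sigma(p))$ is a continuous map from the cube $Q$ to itself. By Brouwer's theorem it has a fixed point $p$. (If $m=0$, then $Q$ is a point.) With $v=\gamma(n)\sigma(p)$, we obtain
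\[
 a^n\cdot(\sigma(p),p)=(v,\kappa(v))\in M\cap X.\qedhere
\]
\end{proof}

\section{Constructing Generic Subgroups}\label{sec:generic}

In this section $\St=\Rz$. Put $r=k+m$ and $D=\RR_{>0}^k\times\TT\subseteq(\CC^*)^r$, so that $G=\RR\times D$ and $a=(1,\lambda)$. The coordinates $\lambda_1,\dots,\lambda_r$ of $\lambda$ are multiplicatively independent.

A \emph{polynomial on} $D^n\times\RR^e$ is a complex polynomial in its $rn+e$ complex coordinates. The zero set of a non-zero polynomial is nowhere dense. Conversely, a semi-algebraic subset with empty interior lies in such a zero set. To see this, take a quantifier-free definition, multiply those of its polynomials that do not vanish identically on $D^n\times\RR^e$, substitute $\bar p=1/p$ for coordinates on the circle, and clear denominators. The degree of the result is bounded computably in terms of the defining formula, whatever its parameters.

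\begin{theorem}\label{thm:generic}
Let $P(t,v)$ be a non-zero polynomial on $G$ with no factor $t-\tau$, $\tau\in\CC$. There is a tame subgroup $\Gamma\le G$ that contains $a$ and contains only finitely many zeros of $P$.

Suppose in addition that $\lambda$ and the coefficients of $P$ are algebraic, and that the solutions of unit equations over number fields are computable. Then $\Gamma$ can be chosen so that $(\Rz,\Gamma)$ has a decidable theory.
\end{theorem}

If $r=0$, then $P$ is constant and we take $\Gamma=G$. Assume that $r\ge1$. We shall take
\[
 \Gamma=\{(\ell(w),w):w\in\Lambda\},
\]
where $\Lambda\le D$ is generated by $\lambda$ and generic points, and $\ell\colon\Lambda\to\RR$ is a homomorphism. The idea is to let $\ell$ exhibit every semi-algebraic behaviour that does not force a zero of $P$. Section~\ref{sec:tasks} shows that this requirement is first-order. Section~\ref{sec:model} meets it, and Section~\ref{sec:bf} shows that it determines the theory.

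\subsection{Tasks}\label{sec:tasks}

A \emph{task} is a non-empty open semi-algebraic set $O\subseteq D^n\times\RR^e$ together with a semi-algebraic map $\phi\colon O\to\RR^n$. It asks for $(u,x)\in O$ with $u_i\in\Lambda$ and $\ell(u_i)=\phi_i(u,x)$. For $c\in\ZZ^n\setminus\{0\}$ and $(\tau,w)\in G$, write $u^c=u_1^{c_1}\cdots u_n^{c_n}\in D$ and
\[
 Z(c,\tau,w)=\{(u,x)\in O: P(c\cdot\phi(u,x)+\tau,\ u^cw)=0\}.
\]
The task is \emph{admissible} for $(\Lambda,\ell)$ if $Z(c,\ell(w),w)$ has empty interior for all $c\ne0$ and all $w\in\Lambda$.

\begin{lemma}\label{lem:boundc}
If $Z(c,\tau,w)$ has non-empty interior, then $\max_i|c_i|$ is at most a bound that is computable from $\deg P$ and the formulas defining the task, and is independent of their parameters.
\end{lemma}

\begin{proof}
Treat $c$ and $\tau$ as real parameters. The graph of $c\cdot\phi+\tau$ lies in the zero set of a non-zero polynomial $Q$ whose degree has a bound $\delta$ of the required kind. Let $L\subseteq\CC$ be a countable algebraically closed field containing the coefficients of $P$ and $Q$ and the coordinates of $w$. Pick $(u,x)\in Z(c,\tau,w)$ with complex coordinates algebraically independent over $L$. Put $h=c\cdot\phi(u,x)+\tau$ and $v=u^cw$. The coordinates of $v$ are algebraically independent over $L$.

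Some irreducible factor $P_1$ of $P$ over $L$ vanishes at $(h,v)$, and it generates the ideal of that point. It involves $t$ because $v$ is independent. It involves some $v_j$ by the hypothesis on $P$. Hence $v_j$ is algebraic over the field generated over $L$ by $h$ and the other coordinates of $v$.

Fix $i$ with $c_i\ne0$, and let $y$ be the $j$th coordinate of $u_i$. Let $L_1$ be generated over $L$ by all the other coordinates of $(u,x)$. Then $v_{j'}\in L_1$ for $j'\ne j$, and $L_1(v_j)=L_1(y^{c_i})$. As $v_j$ is transcendental over $L_1$ and algebraic over $L_1(h)$, the element $h$ is transcendental over $L_1$. So $Q(h,u,x)=0$ is a non-trivial equation for $y$ over $L_1(h)$. Therefore
\[
 |c_i|=[L_1(y):L_1(v_j)]\le[L_1(h,y):L_1(h,v_j)]\,[L_1(h,v_j):L_1(v_j)]\le\delta\deg P.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:feww}
Fix a task and $c\ne0$. The set of $w\in D$ such that $Z(c,\tau,w)$ has non-empty interior for some $\tau$ is nowhere dense.
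\end{lemma}

\begin{proof}
Up to a nowhere dense set, $O$ is a finite union of connected open sets on which $\phi$ is analytic. We may assume that $O$ is one of them. Then $Z(c,\tau,w)$ has non-empty interior only if it equals $O$.

Let $W$ be the Zariski closure of $\{(c\cdot\phi(u,x),u^c):(u,x)\in O\}$ in the algebraic group $\CC\times(\CC^*)^r$. It is irreducible and projects dominantly to $(\CC^*)^r$. The pairs $(\tau,w)$ in question lie in $Y=\{g:Wg\subseteq\{P=0\}\}$. It suffices to prove that $Y$ has complex dimension less than $r$, since its projection then lies in the zero set of a non-zero polynomial.

Suppose that $Y\ne\emptyset$. Then $W$ has dimension $r$, and each $Wg$ with $g\in Y$ is a component of $\{P=0\}$. So $Y$ is a finite union of cosets of the stabiliser $\Sigma$ of $W$, which has dimension at most $r$. If it has dimension $r$, then $W$ is a coset of the identity component $\Sigma^0$, and $\Sigma^0$ projects onto $(\CC^*)^r$. An algebraic subgroup contains the semisimple part $(0,v)$ of each of its elements $(\tau,v)$. Hence $\Sigma^0=\{0\}\times(\CC^*)^r$, and $P$ has a factor $t-\tau$. This is a contradiction.
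\end{proof}

By Tarski's transfer principle, Lemma~\ref{lem:feww} holds over every real closed field.

\subsection{The axioms and a model on the real line}\label{sec:model}

Let $K_0\subseteq\RR$ be the real closure of the field generated by the real and imaginary parts of the $\lambda_j$ and of the coefficients of $P$. Adjoining a point to a field means adjoining its real coordinates. A point of $D^n\times\RR^e$ is \emph{generic} over a field $K$ if it has transcendence degree $rn+e$ over $K$. Equivalently, it lies in no nowhere dense semi-algebraic set defined over $K$. We use this terminology in any real closed field.

Let $T$ be the following theory of ordered fields with constants for $K_0$ and a predicate $\Gamma$.
\begin{itemize}
\item[(A1)] The field is real closed and extends $K_0$. We have $\Gamma=\{(\ell(w),w):w\in\Lambda\}$, where $\Lambda$ is a torsion-free subgroup of $D$ containing $\lambda$, and $\ell$ is a homomorphism with $\ell(\lambda)=1$. For no $q\ge2$ is $\lambda$ a $q$th power in $\Lambda$.
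\item[(A2)] The only zeros of $P$ in $\Gamma$ are the points $a^n$, $n\in\ZZ$, with $P(a^n)=0$.
\item[(A3)] For each non-zero polynomial $Q$ on $D^n$ over $K_0(i)$, every zero $u\in\Lambda^n$ of $Q$ satisfies one of finitely many equations $u^c=\lambda^z$, with $c\in\ZZ^n\setminus\{0\}$ and $z\in\ZZ$. The list of equations is specified in the proof of Lemma~\ref{lem:model}.
\item[(A4)] Let $(O,\phi)$ be an admissible task defined over a finite tuple $b$, and let $w_1,\dots,w_s\in\Lambda$. There is $(u,x)\in O$ with $u\in\Lambda^n$ and $\ell(u_i)=\phi_i(u,x)$ for all $i$, which meets any prescribed finite list of requirements of the following forms.
\begin{itemize}
\item[(i)] $u^cw_j$ is not a $q$th power in $\Lambda$. Here $q\ge2$ and $c\in\ZZ^n\setminus q\ZZ^n$.
\item[(ii)] For all $w\in\Lambda^l$, either $R(b,w,\cdot)$ is the zero polynomial or $R(b,w,x)\ne0$. Here $R$ is an integer polynomial in the real coordinates.
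\end{itemize}
\end{itemize}
By Skolem--Mahler--Lech, (A2) is a single sentence. In (A4) there is one axiom for each choice of formulas for the task and each list of requirements, with $b$ and the $w_j$ universally quantified. By Lemma~\ref{lem:boundc}, admissibility involves only a computable finite set of vectors $c$. So (A4) is a recursively enumerable first-order scheme.

\begin{lemma}\label{lem:model}
$T$ has a model of the form $(\Rz,\Gamma)$.
\end{lemma}

\begin{proof}
List all triples $(O,\phi,b)$, where $(O,\phi)$ is a task defined over the finite tuple $b$, in order type $2^{\aleph_0}$, each infinitely often. We build increasing real closed fields $K_\alpha\subseteq\RR$ of cardinality at most $|\alpha|+\aleph_0$, groups $\Lambda_\alpha\le D(K_\alpha)$, and compatible homomorphisms $\ell\colon\Lambda_\alpha\to K_\alpha$. Start with $K_0$, $\Lambda_0=\lambda^\ZZ$, and $\ell(\lambda)=1$. Take unions at limit stages.

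If the task at stage $\alpha$ is not admissible for $(\Lambda_\alpha,\ell)$, do nothing. Otherwise choose $(u,x)\in O$ generic over $K_\alpha(b)$, which is possible by cardinality. Let $K_{\alpha+1}$ be the real closure of $K_\alpha(b,u,x)$. Adjoin $u_1,\dots,u_n$ to $\Lambda_\alpha$ as new free generators, and put $\ell(u_i)=\phi_i(u,x)$.

The final group $\Lambda$ is free abelian on $\lambda$ and the new generators, which gives (A1). For $c\ne0$ and $w\in\Lambda_\alpha$, the set $Z(c,\ell(w),w)$ is nowhere dense and defined over $K_\alpha(b)$. So it does not contain the chosen point $(u,x)$. No new zero of $P$ is ever created, which gives (A2).

For (A3), consider the homomorphism $\Theta\colon\Lambda^r\to\CC^*$ that sends $(w_1,\dots,w_r)$ to the product over $j$ of the $j$th coordinate of $w_j$. The complex coordinates of the new generators are algebraically independent over $K_0(i)$, and the $\lambda_j$ are multiplicatively independent. So $\Theta$ is injective.

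Let $Q(u)=0$ with $u\in\Lambda^n$, and take a minimal vanishing subsum of the terms of $Q(u)$. Each monomial in $u$ is an element of $\Omega=\langle\lambda_1,\dots,\lambda_r\rangle$ times a Laurent monomial in the independent coordinates. By minimality, all terms of the subsum have the same such Laurent monomial. Dividing by one term gives a unit equation in $\Omega$. So the ratio of two distinct monomials of the subsum has a value $\lambda_1^{z_1}\cdots\lambda_r^{z_r}$ from a finite list that depends only on $Q$. This ratio is $\Theta(u^{c_1},\dots,u^{c_r})$ for vectors $c_j\in\ZZ^n$, not all zero, read off from the two monomials. Injectivity gives $u^{c_j}=\lambda^{z_j}$ for each $j$. The equations so obtained with $c_j\ne0$ form the list in (A3).

Finally, a task admissible for $(\Lambda,\ell)$ is carried out at every stage where it is listed. Choose such a stage $\alpha$ whose new generators do not occur in $w_1,\dots,w_s$. Freeness gives all requirements (A4)(i). The tuple $x$ is algebraically independent over $K_\alpha(b,u)$, and the later generators are jointly generic over $K_{\alpha+1}$. So $x$ is algebraically independent over $K_0(b,\Lambda)$, which gives all requirements (A4)(ii).
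\end{proof}

\subsection{A back-and-forth system}\label{sec:bf}

In a model of $T$, let $K\supseteq K_0$ be a countable real closed subfield, and put $\Lambda_K=\Lambda\cap D(K)$. The group $\Lambda/\Lambda_K$ is torsion-free, since roots of elements of $D(K)$ are algebraic over $K$. Call $K$ \emph{closed} if $\ell(\Lambda_K)\subseteq K$ and every tuple from $\Lambda$ that is multiplicatively independent modulo $\Lambda_K$ is generic over $K$.

\begin{lemma}\label{lem:closedfields}
The field $K_0$ is closed, with $\Lambda_{K_0}=\lambda^\ZZ$. Every countable elementary substructure is closed.
\end{lemma}

\begin{proof}
By (A3), tuples independent modulo $\lambda^\ZZ$ are generic over $K_0$. So each $w\in\Lambda_{K_0}$ satisfies $w^c=\lambda^z$ for some $c\ge1$. As $\Lambda$ is torsion-free, we may take $c$ and $z$ coprime. Then $\lambda$ is a $c$th power, so $c=1$. This proves the first assertion.

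Let $K$ be a countable elementary substructure, and let $u$ be independent modulo $\Lambda_K$. Put $K_1=K_0(\Lambda_K)$. Applying (A3) to $u$ together with a maximal subset of $\Lambda_K$ independent modulo $\lambda^\ZZ$ shows that $u$ is generic over $K_1$. By elementarity, a tuple from $K$ that is algebraically dependent over $K_0(\Lambda)$ is already dependent over $K_1$. So a transcendence basis of $K$ over $K_1$ remains independent over $K_1(u)$. Hence $u$ is generic over $K$.
\end{proof}

An \emph{isomorphism} of closed fields is an ordered field isomorphism that fixes $K_0$ and preserves $\Gamma$ in both directions.

\begin{lemma}\label{lem:extend}
Let $\Mod$ and $\Mod'$ be $\aleph_1$-saturated models of $T$. Let $f\colon K\to K'$ be an isomorphism between closed subfields of them, and let $E\supseteq K$ be closed in $\Mod$. Then $f$ extends to an isomorphism $g$ from $E$ onto a closed subfield of $\Mod'$.

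Moreover, if $\nu\in E$ exceeds all elements of $K$, and $U$ is a non-empty open interval of $\Mod'$ lying above $K'$, we can arrange that $g(\nu)\in U$.
\end{lemma}

\begin{proof}
Write $\Lambda'$ for the group of $\Mod'$. Let $X$ be a transcendence basis of $E$ over $K(\Lambda_E)$. We seek an ordered field embedding $g\colon E\to\Mod'$ extending $f$ such that:
\begin{enumerate}
\item[(1)] $g(w)\in\Lambda'$ and $\ell(g(w))=g(\ell(w))$ for all $w\in\Lambda_E$;
\item[(2)] if $w\in\Lambda_E$ is not a $q$th power in $\Lambda_E$, then $g(w)$ is not a $q$th power in $\Lambda'$;
\item[(3)] $g(X)$ is algebraically independent over $K'(\Lambda')$;
\item[(4)] $g(\nu)\in U$, if $\nu$ and $U$ are given.
\end{enumerate}

\emph{These conditions suffice.} Put $E'=g(E)$ and $\Delta=g(\Lambda_E)$. A tuple from $\Lambda'$ that is independent modulo $\Delta$ is generic over $K'(\Delta)$, because $K'$ is closed. By (3) it is generic over $K'(\Delta,g(X))$, and hence over $E'$. In particular every element of $\Lambda'_{E'}$ has a positive power in $\Delta$. By (2) and torsion-freeness, the element itself lies in $\Delta$. So $\Lambda'_{E'}=\Delta$, the field $E'$ is closed, and $g$ is an isomorphism.

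\emph{Reduction to a task.} The conditions on $g$ form a partial type in countably many variables over a countable set. By saturation it suffices to satisfy a finite fragment. Let $Y\subseteq E$ be the finite set of elements mentioned in the fragment, including $\nu$ if it is given.

Since $\Lambda_E/\Lambda_K$ is torsion-free, there is $u\in\Lambda_E^n$, independent modulo $\Lambda_K$, such that each $w$ occurring in the chosen instances of (1) and (2) has the form $u^cw_0$ with $c\in\ZZ^n$ and $w_0\in\Lambda_K$. Extend $X\cap Y$ to a finite tuple $x$ from $E$, algebraically independent over $K(u)$, such that the elements of $Y$ and the $\ell(u_i)$ are algebraic over $K(u,x)$. As $K$ is closed, $(u,x)$ is generic over $K$.

Write $y=\theta_y(u,x)$ for $y\in Y$, and $\ell(u_i)=\phi_i(u,x)$, using semi-algebraic functions over $K$. For $y\in X\cap Y$, take $\theta_y$ to be the coordinate function. By genericity, $(u,x)$ has a semi-algebraically connected open neighbourhood $O$, defined over $K$, on which all these functions are Nash. We choose $O$ so small that, with each $y$ read as $\theta_y$, the following hold throughout $O$:
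\begin{itemize}
\item the ordered field conditions of the fragment;
\item the identities $w=u^cw_0$ and $\ell(w)=c\cdot\phi+\ell(w_0)$ for the elements $w$ above.
\end{itemize}
Applying $f$ to the parameters gives $O',\phi',\theta'_y$ in $\Mod'$, with the same semi-algebraic properties.

\emph{The task $(O',\phi')$ is admissible.} Suppose that $Z(c,\ell(w),w)$ has non-empty interior, where $c\ne0$ and $w\in\Lambda'$. By Lemma~\ref{lem:feww}, $w$ is not generic over $K'$. Since $K'$ is closed, $w\in\Lambda'_{K'}$. By the identity theorem for Nash functions~\cite[Chapter 8]{BCR}, $Z(c,\ell(w),w)=O'$. Pull this identity back by $f$ and evaluate it at $(u,x)$. We obtain $P(\ell(w_1),w_1)=0$ for $w_1=u^cf^{-1}(w)$. By (A2), $w_1\in\lambda^\ZZ\subseteq\Lambda_K$. This contradicts the independence of $u$.

\emph{Solving the task.} If $\nu$ is given, then $\theta_\nu(O)$ is defined over $K$ and contains $\nu$. So it contains $(\beta,\infty)$ for some $\beta\in K$, and hence $\theta'_\nu(O')\supseteq U$. In that case replace $O'$ by the non-empty open set on which $\theta'_\nu\in U$. The task remains admissible.

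Apply (A4), including in $b$ all parameters of the fragment and taking the elements $f(w_0)$ as the $w_j$. For the resulting point $(u',x')$, put $g(y)=\theta'_y(u',x')$. The field conditions, (1), and (4) hold by the choice of $O'$. The chosen instances of (3) are requirements (A4)(ii).

For (2), let $w=u^cw_0$ not be a $q$th power. If $c\notin q\ZZ^n$, we need a requirement (A4)(i). If $c\in q\ZZ^n$, then $w_0$ is not a $q$th power in $\Lambda_K$. So $f(w_0)$ is not one in $\Lambda'_{K'}$, nor therefore in $\Lambda'$, and neither is $(u')^cf(w_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Take $\Gamma$ from Lemma~\ref{lem:model}. Every countable subset of a model lies in a countable elementary substructure. So by Lemmas~\ref{lem:closedfields} and~\ref{lem:extend}, the isomorphisms between closed subfields of two $\aleph_1$-saturated models form a back-and-forth system containing the identity of $K_0$. Hence these isomorphisms are elementary maps, and $T$ is complete.

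Suppose that $\varphi(x)$ defines $\ZZ$ in $(\Rz,\Gamma)$. As noted in Section~\ref{sec:prelim}, we may assume that it has no parameters. In an $\aleph_1$-saturated elementary extension, choose $\nu$ above $K_0$ satisfying $\varphi$, and a closed field $E\ni\nu$. Lemma~\ref{lem:extend} gives an elementary map $g$ on $E$ with $\nu<g(\nu)<\nu+1$. Both $\nu$ and $g(\nu)$ satisfy $\varphi$. This is impossible, since distinct solutions of $\varphi$ differ by at least $1$. So $\Gamma$ is tame.

Under the additional hypotheses, $K_0$ is the field of real algebraic numbers and the lists in (A3) are computable. Then $T$ is complete and recursively enumerable, and hence decidable.
\end{proof}

\section{Deciding the Existence of Tame Invariants}\label{sec:decide}

We can now state and prove the main results.

\subsection{Resolvable invariants}

\begin{theorem}\label{thm:collapse}
Let $A$ be a real matrix, and let $S$ and $F$ be definable in an o-minimal structure $\St$. The following are equivalent.
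\begin{enumerate}
\item[(i)] There is an $\St$-definable invariant.
\item[(ii)] There is a resolvable invariant that is tame over $\St$.
\item[(iii)] The instance is safe and $B$ is transient.
\end{enumerate}
\end{theorem}

\begin{proof}
Cells are locally closed, so (i) implies (ii). Any invariant witnesses safety, so Lemma~\ref{lem:up} and Theorem~\ref{thm:meet} show that (ii) implies (iii). Theorem~\ref{thm:construct} shows that (iii) implies (i).
\end{proof}

\begin{theorem}\label{thm:decide}
For semi-algebraic $S$ and $F$, it is decidable whether there is a resolvable tame invariant. When there is, a semi-algebraic invariant can be computed.

For $\Rexp$-definable $S$ and $F$, the existence of a resolvable invariant that is tame over $\Rexp$ is Turing-equivalent to the theory of $\Rexp$. With an oracle for that theory, an $\Rexp$-definable invariant can be computed in positive instances.
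\end{theorem}

\begin{proof}
Compute a definition of $B$ using Lemma~\ref{lem:Phi}. Enumerate the fat cones, and use the theory of $\St$ to test whether the projection of $B$ contains or misses the current one. By Corollary~\ref{cor:dich} the search ends, and it tells us whether $B$ is transient. If $B$ is persistent, answer no.

Otherwise we have found $\Fat$ such that $\Fat\times\TT$ misses $B$. Find $n_0\ge1$ with $\gamma(n_0)\in\Fat$. Then $a^n\notin B$ for all $n\ge n_0$. So the instance is safe exactly when $A^nS\cap F=\emptyset$ for all $n<Nn_0$, which we can test. If it is safe, output the set in Lemma~\ref{lem:down}. For $\St=\Rz$, all these tests are decidable by Tarski's theorem.

Conversely, a sentence $\varphi$ holds in $\Rexp$ exactly when the instance $A=(1)$, $S=\{0\}$, $F=\{x:\neg\varphi\}$ is positive.
\end{proof}

Schanuel's conjecture implies that the theory of $\Rexp$ is decidable~\cite{MW}. So Theorems~\ref{thm:collapse} and~\ref{thm:decide} contain both main results of~\cite{ACOW}.

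\begin{remark}
Neither half of resolvability can be dropped. Let $A$ be multiplication by $\zeta=(3+4i)/5$ on $\CC$, with $S=\{1\}$ and $F=\{-1\}$. Then $B$ is persistent, so there is no semi-algebraic invariant. However, $\zeta^\ZZ$ is an $F_\sigma$ invariant and the complement of $-\zeta^\ZZ$ is a $G_\delta$ invariant. Both are tame by~\cite{BZ}.
\end{remark}

\subsection{Arbitrary invariants}

\begin{theorem}\label{thm:arbitrary}
Let $A$ be a real matrix and let $S$ and $F$ be semi-algebraic. Form $B$ with $\St=\Rz$. There is a tame invariant if and only if the instance is safe and $\intr B$ is transient.
\end{theorem}

\begin{proof}
Let $\Inv$ be a tame invariant, and let $M$ be as in Lemma~\ref{lem:up}. Its closure is a semigroup, definable in $(\Rz,\Inv)$, that contains $a$ and misses $\intr B$. Closed sets are $G_\delta$, so $\intr B$ is transient by Theorem~\ref{thm:meet}.

Conversely, the semi-algebraic set $B\setminus\intr B$ has empty interior. It therefore lies in the zero set of a non-zero polynomial, which we factor as $P_0(t)P(t,v)$ with $P$ free of factors $t-\tau$. Let $\Gamma$ be given by Theorem~\ref{thm:generic}. Choose a fat cone $\Fat$ such that $\Fat\times\TT$ misses $\intr B$. We may take its threshold $t_0$ to exceed the real roots of $P_0$ and the first coordinates of the zeros of $P$ in $\Gamma$. Then
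\[
 J=\Gamma\cap(\Fat\times\TT)
\]
misses $B$, satisfies $aJ\subseteq J$, and contains $a^n$ for large $n$. Lemma~\ref{lem:down} gives an invariant definable in the tame structure $(\Rz,\Gamma)$.
\end{proof}

\begin{corollary}\label{cor:algebraic}
If $S$ is a point and $F$ is a real algebraic set, then there is a tame invariant if and only if the instance is safe.
\end{corollary}

\begin{proof}
Here $B$ is the zero set of an analytic function on the connected manifold $G$. If the instance is safe, then $a\notin B$, so $\intr B=\emptyset$.
\end{proof}

\begin{example}\label{ex:three}
For the orbit~\eqref{eq:example}, with initial point $s$, the set $\Phi(\Cone_{t_0})s$ is given by $x^2+y^2=1$ and $0<z\le5^{-Nt_0}$. It always meets both $F_2$ and $F_3$, so $B$ is persistent in both cases. For the plane $F_2$, Theorem~\ref{thm:collapse} excludes resolvable tame invariants, while Corollary~\ref{cor:algebraic} provides a tame invariant. For $F_3$ the set $B$ is open, so Theorem~\ref{thm:arbitrary} excludes all tame invariants.
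\end{example}

\begin{theorem}\label{thm:skolem}
For semi-algebraic $S$ and $F$, the existence of a tame invariant is Turing-equivalent to the Skolem Problem.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:algebraic}, applied to a companion matrix and a hyperplane, reduces the Skolem Problem to the existence problem.

For the converse, decide whether $\intr B$ is transient by the search in the proof of Theorem~\ref{thm:decide}. If it is not, answer no. Otherwise we obtain $n_0\ge1$ with $a^n\notin\intr B$ for all $n\ge n_0$, and it remains to decide safety. Compute $P_0$ and $P$ as in the proof of Theorem~\ref{thm:arbitrary}. For $n\ge n_0$, we can have $a^n\in B$ only if $P_0(n)P(a^n)=0$.

This algebraic recurrence sequence has finitely many zeros by Skolem--Mahler--Lech. Its norm to $\QQ$ is a rational recurrence sequence with the same zeros. Querying the oracle on successive shifts yields $n_1\ge n_0$ with no zero at any $n\ge n_1$. The instance is safe exactly when $A^nS\cap F=\emptyset$ for all $n<Nn_1$.
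\end{proof}

We do not know whether Theorem~\ref{thm:arbitrary} extends to $\Rexp$. The proof of necessity carries over, but Section~\ref{sec:generic} is specific to semi-algebraic sets.

\subsection{Invariants with decidable theories}\label{sec:last}

We finally invoke two results of the preprint~\cite{Bac}. Its Theorem~1.1 implies that the Skolem Problem is decidable. Its Theorem~2.1 includes the following bound. For a number field $E$, let $h$ be the absolute logarithmic height, and put
\[
 \delta_E=\frac{\log|\operatorname{disc}E|}{[E:\QQ]},\qquad
 R(x)=\frac1{[E:\QQ]}\sum_{\operatorname{ord}_{\mathfrak p}x\ne0}\log\mathrm N\mathfrak p .
\]
Note that $R(xy)\le R(x)+2h(y)$.

\begin{quote}
$(\ast)$ There is a computable $C\colon\NN\to\NN$ with the following property. Let $[E:\QQ]\le q$, $1\le s\le q$, and $H\ge0$. Let $x_1,\dots,x_s\in E^*$ have sum zero, with $h(x_i)\le qH$ and $h(x_i/x_j)\ge H$ for $i\ne j$. Then $H\le C(q)\bigl(1+\delta_E+\sum_iR(x_i)\bigr)$.
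\end{quote}

\begin{theorem}\label{thm:final}
Assume Theorems~1.1 and~2.1 of~\cite{Bac}. Let $A$ be rational, and let $S$ and $F$ be semi-algebraic without parameters. The following are equivalent, and it is decidable whether they hold.
\begin{enumerate}
\item[(i)] Some expansion of the real field with a decidable theory defines an invariant.
\item[(ii)] There is a tame invariant.
\item[(iii)] The instance is safe and $\intr B$ is transient.
\end{enumerate}
\end{theorem}

The only further ingredient is a routine consequence of $(\ast)$, which we derive for completeness.

\begin{lemma}\label{lem:units}
If $(\ast)$ holds, the solutions without vanishing subsums of a unit equation over a number field are computable.
\end{lemma}

\begin{proof}
Absorb the coefficients into the group, and consider $x_1+\dots+x_s=0$ with $x_1=1$ and no vanishing proper subsum. We have $R(x_i)\le R_0$ for a computable $R_0$. It suffices to bound $H_0=\max h(x_i/x_j)$, since points of bounded height can be listed and tested using~\cite{Mas}. Assume that $H_0>0$, and define
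\[
 \varepsilon_0=1,\qquad q_l=\lceil4/\varepsilon_l\rceil+s+[E:\QQ],\qquad
 \varepsilon_{l+1}=\frac{\varepsilon_l}{16s^2(C(q_l)+1)} .
\]
For some $l<s^2$, no $h(x_i/x_j)$ lies strictly between $\varepsilon_{l+1}H_0$ and $\varepsilon_lH_0$. The relation $h(x_i/x_j)\le\varepsilon_{l+1}H_0$ is then an equivalence relation with at least two classes. The sum over the class of $i$ is $x_iy_i$, where $y_i\ne0$ and $h(y_i)\le\eta:=s\varepsilon_{l+1}H_0+\log s$.

Put $H=\varepsilon_lH_0/2$. If $H_0$ exceeds a computable threshold, then $\eta\le H/(4s(C(q_l)+1))$. The class sums then have height at most $q_lH$, and their ratios have height at least $2H-2\eta\ge H$. Applying $(\ast)$ to them gives
\[
 H\le C(q_l)(1+\delta_E+sR_0+2s\eta)\le C(q_l)(1+\delta_E+sR_0)+H/2 .
\]
This bounds $H$, and taking the maximum over $l<s^2$ bounds $H_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:final}]
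Structures with decidable theories are tame, so (i) implies (ii). Theorem~\ref{thm:arbitrary} shows that (ii) implies (iii). Given (iii), the proof of that theorem produces an invariant definable in $(\Rz,\Gamma)$, where $\lambda$ and the coefficients of $P$ are algebraic. By Lemma~\ref{lem:units} and Theorem~\ref{thm:generic}, this structure has a decidable theory, which gives (i). Decidability of the three conditions follows from Theorem~\ref{thm:skolem}.
\end{proof}

\begin{remark}
The group $\Gamma$ is obtained by transfinite recursion, so the invariant in (i) is not an explicit set. What is explicit is its definition from $\Gamma$, together with the complete theory $T$ in which the three conditions on an invariant can be verified.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACOW} S.~Almagor, D.~Chistikov, J.~Ouaknine, and J.~Worrell. O-minimal invariants for discrete-time dynamical systems. \emph{ACM Trans. Comput. Log.} 23 (2022). arXiv:1802.09263.

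\bibitem{Bac} F.~Baccetti. The Skolem problem in arbitrary order and positivity for simple recurrences. Preprint, 2026. arXiv:2612.33319.

\bibitem{BZ} O.~Belegradek and B.~Zilber. The model theory of the field of reals with a subgroup of the unit circle. \emph{J. London Math. Soc.} 78 (2008).

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{Cau} E.~Caulfield. On expansions of the real field by complex subgroups. arXiv:1602.01142.

\bibitem{CP} Z.~Chatzidakis and A.~Pillay. Generic structures and simple theories. \emph{Ann. Pure Appl. Logic} 95 (1998).

\bibitem{vdD85} L.~van den Dries. The field of reals with a predicate for the powers of two. \emph{Manuscripta Math.} 54 (1985).

\bibitem{vdD97} L.~van den Dries. $T$-convexity and tame extensions II. \emph{J. Symbolic Logic} 62 (1997).

\bibitem{vdD98} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

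\bibitem{DG} L.~van den Dries and A.~G\"unayd\i n. The fields of real and complex numbers with a small multiplicative group. \emph{Proc. London Math. Soc.} 93 (2006).

\bibitem{Eng} R.~Engelking. \emph{Dimension Theory}. North-Holland, 1978.

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei, and W.~M.~Schmidt. Linear equations in variables which lie in a multiplicative group. \emph{Ann. of Math.} 155 (2002).

\bibitem{FOOPW} N.~Fijalkow, P.~Ohlmann, J.~Ouaknine, A.~Pouly, and J.~Worrell. Complete semialgebraic invariant synthesis for the Kannan--Lipton Orbit Problem. \emph{Theory Comput. Syst.} 63 (2019).

\bibitem{FKMS} H.~Friedman, K.~Kurdyka, C.~Miller, and P.~Speissegger. Expansions of the real field by open sets: definability versus interpretability. \emph{J. Symbolic Logic} 75 (2010).

\bibitem{HM} P.~Hieronymi and C.~Miller. Metric dimensions and tameness in expansions of the real field. \emph{Trans. Amer. Math. Soc.} 373 (2020). arXiv:1510.00964.

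\bibitem{HWX} P.~Hieronymi, E.~Walsberg, and S.~Xu. Expansions of the real field by discrete subgroups of $\mathrm{Gl}_n(\CC)$. arXiv:1809.02273.

\bibitem{Kar} T.~Karimov. Verification of linear dynamical systems via o-minimality of the real numbers. In \emph{ICALP 2025}. arXiv:2410.13053.

\bibitem{KKOW} T.~Karimov, E.~Kelmendi, J.~Ouaknine, and J.~Worrell. What's decidable about discrete linear dynamical systems? 2022. arXiv:2206.11412.

\bibitem{Kra} A.~Kravatskiy. Decidability of the Skolem problem from Vojta's conjecture. Preprint, 2026. arXiv:2612.25347.

\bibitem{Lech} C.~Lech. A note on recurring series. \emph{Ark. Mat.} 2 (1953).

\bibitem{MW} A.~Macintyre and A.~J.~Wilkie. On the decidability of the real exponential field. In \emph{Kreiseliana}. A~K~Peters, 1996.

\bibitem{Mas} D.~W.~Masser. Linear relations on algebraic groups. In \emph{New Advances in Transcendence Theory}. Cambridge University Press, 1988.

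\bibitem{Mil94} C.~Miller. Exponentiation is hard to avoid. \emph{Proc. Amer. Math. Soc.} 122 (1994).

\bibitem{Mil05} C.~Miller. Tameness in expansions of the real field. In \emph{Logic Colloquium '01}, Lecture Notes in Logic 20, 2005.

\bibitem{Pet} B.~J.~Pettis. On continuity and openness of homomorphisms in topological groups. \emph{Ann. of Math.} 52 (1950).

\bibitem{TV} T.~Tao and V.~Vu. \emph{Additive Combinatorics}. Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
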